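# Sharp limits on the topological signatures of hyperuniform point clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that persistence diagrams and Delaunay neighborhood statistics respond to the structure factor of hyperuniform point clouds, which suggests using them to detect hyperuniformity. We establish how far this connection extends, in every dimension $d\ge2$. A structure factor of order $|k|^\alpha$ forces the density of components and long-lived cavities surviving to radius $r$ to be $O(r^{-2d-\alpha})$. A spectral gap of radius $K$ forces all Čech features to die by radius $2j/K$, where $j$ is the first positive zero of the Bessel function $J_{d/2-1}$. The exponent and the constant are both optimal. The converse inference fails. For every $\alpha>0$ we construct a hyperuniform process with exponent $\alpha$ whose limiting persistence diagrams equal those of the Poisson process at all scales and in all degrees. It is also exactly Poisson in windows of any preassigned size, and in its Delaunay motifs of any preassigned radius. Finally, in the plane, the motif distributions compatible with a given exponent form an infinite-dimensional set.

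## I. Introduction

In a hyperuniform (HU) point pattern, the variance of the number of points in a large ball grows more slowly than its volume [1,2]. Crystals, Coulomb gases and many engineered disordered materials have this property. Because it refers to infinite wavelengths, it is hard to verify on finite data, and local diagnostics are desirable.

Salvalaglio, Skinner, Dunkel and Voigt [3] studied planar patterns of 780 points with the target structure factor
$$S_0(k)=H+(1-H)(|k|/K)^\alpha,\qquad |k|<K. \tag{1}$$
They found numerically that persistence diagrams narrow as the HU character increases, and that this signature survives in subsets. They also found that the distributions of Delaunay motifs lie near a single curve. Milor and Salvalaglio [4] then inferred HU parameters from diagrams by machine learning, while Falk et al. [5] showed that convolutional networks can fail at related tasks.

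Rigorous results are fewer. Björklund [6] proved that HU processes are dense among ergodic processes, so local statistics can be imitated approximately. Large exponents can be obtained by matching moments [7,8]. For stealthy patterns, where $S=0$ on $0<|k|<K$, Ghosh and Lebowitz [9] proved that holes have radius $O(1/K)$. Zhang, Stillinger and Torquato [10] conjectured the bound $(d+1)\pi/(2K)$.

Here we turn the narrowing seen in Ref. [3] into optimal inequalities that hold for all stationary patterns. They prove the conjecture of Ref. [10] for $d=3$ and disprove it for $d=2$. We also show that a HU process with any finite exponent can imitate Poisson topology exactly. This applies to the entire infinite-volume persistence diagram, which no bounded window determines.

Section II fixes notation and constructs the imitating processes. Section III treats persistent homology, Sec. IV treats Delaunay neighborhoods, and Sec. V concludes. The longer proofs are in the Supplemental Material.

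## II. Hyperuniformity and construction of point clouds

Let $X$ be a stationary simple point process in $\mathbb R^d$, $d\ge2$, with density $\rho$ and finite local second moments. Its structure factor, which may contain Bragg peaks, is defined by
$$\operatorname{Var}\sum_{x\in X}f(x)=\frac{\rho}{(2\pi)^d}\int|\hat f(k)|^2S(k)\,dk .$$
We use the integrated quantity
$$\eta(\kappa)=\frac1{(2\pi)^d\rho}\int_{|k|<\kappa}S(k)\,dk .$$
A pattern of $N$ points in a periodic box, repeated and uniformly shifted, is a special case. There $\eta(\kappa)=N^{-1}\sum_{0<|k|<\kappa}S(k)$, with the usual $S(k)=N^{-1}|\sum_x e^{ik\cdot x}|^2$.

**Theorem 1.** *For all $\alpha,L>0$ there is a stationary ergodic simple point process $X$ of unit density such that:*

*(a) $S$ is a bounded function, and its radial average is asymptotic to $C|k|^\alpha$ as $k\to0$, with $C>0$;*

*(b) the restriction of $X$ to any window of diameter at most $L$ is exactly Poisson.*

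We call this process a *twin* of the Poisson process. It is built by altering a Poisson sample only inside rare, topologically screened regions, where the alterations cancel the fluctuations of the remaining points.

Fix an integer $p$ with $2p\ge d+\alpha$ and set $T=2^p$. The Prouhet–Thue–Morse signs $\epsilon_a=\pm1$ are defined by
$$P(\theta)=\prod_{l=0}^{p-1}\bigl(1-e^{i2^l\theta}\bigr)=\sum_{a=0}^{T-1}\epsilon_ae^{ia\theta},\qquad |P(\theta)|\le C\min(1,|\theta|^p).$$

**Cells and shields.** Fix a motif radius $r_g\ge1$ (see Sec. IV). Tile space by cubic cells of integer side $M>\max\{L,100(r_g+1)\}$, and measure positions from the cell center. The points with $|x|\le1/100$ form the *core* of a cell, and its other points form the *background*. The background points with $|x|\le1/2$ form the *shell*. A cell is *shielded* if:

1. for every $|y|\le1/100$ and every direction, some shell point $s$ has $s-y$ within $10^\circ$ of that direction;
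2. no point has $1/2<|x|\le11$;
3. every location in the cell is within distance 12 of a background point.

For a Poisson cell, this event has positive probability and is independent of the core.

**Labels.** Let $I$ be the set of multi-indices $\gamma$ with $|\gamma|<p$, and consider the core moments $\sum_xx^\gamma/\gamma!$, $\gamma\in I$. The gradients of the nonconstant monomials are linearly independent. Hence, for some $N_c$, the map from $N_c$ core points to the moments with $\gamma\neq0$ is a submersion at some interior configuration. Adding a point at the origin gives a submersion with the same value.

The law of the moments of a Poisson core therefore dominates a positive multiple of the law of
$$c_\gamma+a_\gamma(u_\gamma+b_\gamma),\qquad\gamma\in I, \tag{2}$$
for suitable constants $c_\gamma$ and $a_\gamma>0$. Here all variables are independent, each $b_\gamma$ is a fair bit, and $u_\gamma$ is uniform on $[0,1)$ for $\gamma\ne0$. For the count, $c_0=N_c$, $a_0=1$ and $u_0=0$.

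Thus, for small $q>0$, a Poisson cell can be sampled as follows. Draw a label in $I\cup\{*,\varnothing\}$, giving probability $q$ to each label other than $\varnothing$.

- For a label other than $\varnothing$, draw a Poisson background conditioned to be shielded, and the variables in Eq. (2). Then use an extra uniform variable to draw a Poisson core conditioned on these moments.
- For the label $\varnothing$, draw from the remainder of the Poisson law.

Independent cells give a Poisson process $\Pi$.

**Feedback.** Split each row of cells in the direction $e_1$ into two *lines*, each containing every second cell. The spacing along a line is $\Lambda=2M$. Different lines are treated independently.

Let $m_t^\gamma$ be the moments of the whole $t$-th cell of a line, minus their Poisson means. In Sec. S-I we overwrite $(u_\gamma,b_\gamma)$ in the cells labeled $\gamma$ so that each cell keeps its Poisson law and
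$$W_{t+1}^\gamma=\sum_{l=0}^{\gamma_1}\frac{(-\Lambda)^l}{l!}\,(W_t+m_t)^{\gamma-le_1} \tag{3}$$
has a stationary centered solution. In other words, the multipole moments of the accumulated fluctuation do not grow along the line. The mechanism is borrowed from sigma-delta quantization [11]. The additional task here is to preserve the law of every cell.

**Setting the exponent.** Each line draws an integer $n\ge1$ with probability $\pi_n\propto n^{-1-\alpha}$. Cut the line into intervals of $Tn$ cells with a uniform offset, and divide each interval into $n$ groups $\{t+an:0\le a<T\}$.

A group is *active* if all its labels are $*$ and its signs $2b_0-1$ read $\pm(\epsilon_a)_a$. Flip all bits $b_0$ in each active group, without rerunning the feedback. This preserves the law of the sampled variables, so every cell remains Poisson. Finally, shift the pattern uniformly over one cell to obtain $X$.

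*Proof of Theorem 1.* Before the shift, the law is $M\mathbb Z^d$-invariant. Translation by $Me_2$ is a Bernoulli shift on the lines, so $X$ is stationary and ergodic. A window of diameter at most $L$ meets at most one cell of each line. The cells it meets are therefore independent and Poisson, which proves (b). Part (a) is proved in Sec. S-II. ∎

The twin has a preferred axis. A global random rotation makes it isotropic and preserves all its stated properties except ergodicity.

## III. Persistent homology

Let $U_r$ be the union of the closed balls of radius $r$ around the points. The Čech complex is the nerve of these balls and has the homology of $U_r$. The Vietoris–Rips complex, used in Ref. [3], consists of the finite subsets of diameter at most $2r$. We write $h_i$ for features of degree $i$ and disregard the one component that never dies.

We first bound the diagram in terms of $S$. Let $n_0(r)$ be the number density of bounded components of $U_r$. These are $h_0$ features still alive at $r$ in either filtration. Let $n_{d-1}(r)$ be the number density of bounded components of $\mathbb R^d\setminus U_{r/2}$ that $U_r$ does not cover. By Alexander duality, these are Čech cavities born by $r/2$ and alive at $r$.

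Write $v_d$ for the volume of the unit ball, $j$ for the first positive zero of $J_{d/2-1}$, and $r_\kappa=2j/\kappa$.

**Theorem 2.** *(a) For every stationary process and every $r>0$,*
$$\max\{n_0(r),\,n_{d-1}(r)\}\le\frac{3\,\eta(8j/r)}{v_d\,(r/2)^d}. \tag{4}$$
*If $\eta(\kappa)=O(\kappa^{d+\alpha})$, both densities are therefore $O(r^{-2d-\alpha})$. For every $\alpha>0$, some process with this property has both densities at least $cr^{-2d-\alpha}$ for all large $r$, with $c>0$.*

*(b) If $\eta(K)=0$, then almost surely all Čech features, and all Vietoris–Rips features $h_0$ and $h_1$, die by $r_K$. For any periodic pattern with*
$$\delta=\sum_{0<|k|<K}\sqrt{S(k)/N}<1,$$
*they die by $r_K\sqrt{(1+\delta)/(1-\delta)}$.*

*(c) For every $R<r_K$, some periodic pattern with $\eta(K)=0$ has an empty ball of radius $R$ and a Čech cavity that dies later than $R$.*

*Proof.* We combine a band-limited second-moment argument, as in Refs. [9,12], with a test function due to Yudin [13].

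Let $g$ be real, with $\int g^2=1$ and $\hat g$ smooth and compactly supported in $|k|<\kappa/2$. Then $\lambda=\int|x|^2g^2$ is the Rayleigh quotient of $\hat g$. Its infimum is the first Dirichlet eigenvalue of that ball, namely $r_\kappa^2$.

Put $f=(r^2-|x|^2)g^2$. Then $\hat f$ is supported in $|k|<\kappa$, with $\hat f(0)=r^2-\lambda$ and $|\hat f|\le r^2+\lambda$. If $0\notin U_r$, then $\sum_{x\in X}f(x)\le0$, whereas the mean of this sum is $\rho(r^2-\lambda)$. Chebyshev's inequality and the limit $\lambda\to r_\kappa^2$ give
$$\Pr(0\notin U_r)\le\left(\frac{r^2+r_\kappa^2}{r^2-r_\kappa^2}\right)^2\eta(\kappa),\qquad r>r_\kappa. \tag{5}$$

Each cavity counted by $n_{d-1}(r)$ contains a location farther than $r$ from $X$. It therefore contains a ball of radius $r/2$ that misses $U_{r/2}$.

For a bounded component of $U_r$, choose a point $x$ of $X$ in it with the largest first coordinate. The open ball of radius $r$ about $x+re_1$ contains no point of $X$, so the concentric open ball of radius $r/2$ misses $U_{r/2}$. These smaller balls are disjoint for different components, because the chosen points are more than $2r$ apart.

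In both cases, the density times $v_d(r/2)^d$ is at most $\Pr(0\notin U_{r/2})$. Equation (5), at radius $r/2$ and with $\kappa=8j/r$, bounds this probability by $(5/3)^2\eta(8j/r)$. This proves Eq. (4).

If $\eta(K)=0$, apply Eq. (5) at all rational locations and let $r\downarrow r_K$. This gives $U_{r_K}=\mathbb R^d$ almost surely. For a periodic pattern, Poisson summation with $\kappa=K$ gives, for every $y$,
$$\sum_xf(x-y)\ge\rho\,[\,r^2-\lambda-\delta(r^2+\lambda)\,].$$
So $U_r=\mathbb R^d$ whenever the bracket is positive.

Once $U_r=\mathbb R^d$, the Čech complex is contractible. The Vietoris–Rips complex contains it and has the same edges, so it is connected and has no first homology. This proves (b). Part (c) and the lower bound in (a) are proved in Secs. S-III and S-IV. ∎

For the family (1) and $\kappa\le K$,
$$\eta(\kappa)=\frac{v_d\kappa^d}{(2\pi)^d\rho}\left[H+(1-H)\frac{d}{d+\alpha}\Bigl(\frac\kappa K\Bigr)^\alpha\right].$$
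The bound (4) thus tightens with increasing $\alpha$, increasing $K$ and decreasing $H$. These are the three trends reported in Ref. [3].

Part (b) also gives a test on a single finite sample: an observed empty ball of radius $R$ excludes any gap larger than $2j/R$. For $d=3$, $2j=2\pi$, as conjectured in Ref. [10]. For $d=2$, $2j\approx4.810$ exceeds the conjectured $3\pi/2\approx4.712$, so (c) disproves the planar conjecture.

We now turn to the converse. The persistent Betti number $\beta_i^{r,r'}$ counts the $h_i$ features born by $r$ and alive at $r'\ge r$. We use the following result of Hiraoka, Shirai and Trinh [14], valid for both filtrations. Consider a stationary ergodic process whose local counts have all moments, restricted to growing cubes. Then $\beta_i^{r,r'}$ per unit volume converges almost surely to the limit of its expectation. The diagram per unit volume converges vaguely to the measure determined by these limits.

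**Theorem 3.** *The twin and the Poisson process have the same limiting persistence diagram in every degree, for both the Čech and the Vietoris–Rips filtration.*

*Proof.* Let $Y$ be a finite configuration containing several clusters. Each cluster is a shell with its core and satisfies conditions 1 and 2. Let $Y^\circ$ be $Y$ without these cores. We claim that
$$\beta_i^{r,r'}(Y)=\beta_i^{r,r'}(Y^\circ)+\sum_{\rm clusters}\bigl[\beta_i^{r,r'}(\text{shell}\cup\text{core})-\beta_i^{r,r'}(\text{shell})\bigr]. \tag{6}$$

We first show that adding a core point $y$ is a homotopy equivalence when $r\ge5$. All points $s$ of its shell satisfy $|s-y|\le1$. If $|x-y|\ge4$ and the angle between $x-y$ and $s-y$ is at most $78^\circ$, then $\cos78^\circ>0.2$ gives
$$|x-s|^2\le|x-y|^2+|s-y|\bigl(|s-y|-0.4|x-y|\bigr)\le|x-y|^2. \tag{7}$$
Locations within $r-1$ of $y$ are within $r$ of every shell point. By Eq. (7) and condition 1, the rest of the ball of radius $r$ about $y$ is also covered by shell balls. So $U_r$ is unchanged, which settles the Čech case.

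Next, take a Vietoris–Rips simplex containing $y$, and put $D=2r\ge10$. Its vertices within $D-1$ of $y$ are adjacent to every shell point. Any two of the remaining vertices are more than $0.9D$ from $y$ and at most $D$ apart. They subtend at $y$ an angle with cosine at least $1-1/1.62$, hence an angle below $68^\circ$. A shell point within $10^\circ$ of one of them is then adjacent to all of them, by Eq. (7).

The link of $y$ is therefore covered by the closed stars, in that link, of the shell points. The shell is a clique and the link is a flag complex, so every intersection of these stars is a cone. By the nerve theorem the link is contractible, and adding $y$ is a homotopy equivalence.

For radii up to 5, condition 2 disconnects each cluster from everything else. This gives Eq. (6) for $r'\le5$. For $r'>5$ the brackets vanish, because each shell and each cluster spans a full simplex. It remains to see that $\beta_i^{r,r'}(Y)=\beta_i^{r,r'}(Y^\circ)$ in this case. If $r\ge5$, this follows from the homotopy equivalence. If $r<5$, the homologies of $Y$ and $Y^\circ$ at radius $r$ have the same image at radius 5, and the homotopy equivalence applies from there on. This proves Eq. (6).

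Now restrict $X$ and $\Pi$, with the same shift, to a cube of side $\ell$ in any orientation. Delete the cores of the shielded cells that meet its boundary. This changes $\beta_i^{r,r'}$ by at most the number of deleted $i$- and $(i+1)$-simplices at radius $r'$. The mean of that number is $O(\ell^{d-1})$, since cell counts have all moments.

Apply Eq. (6) to the shielded cells inside the cube. The set $Y^\circ$ is identical for $X$ and $\Pi$. Each bracket depends on one cell only, so it has the same mean for both. The mean Betti numbers thus differ by $O(\ell^{d-1})$, and the limits agree. ∎

Stealthiness cannot in general be read from a diagram either. Give every cell the same shielded background and one of two fixed cores with different point counts. Alternating the cores gives a crystal, which is stealthy. Choosing them by independent fair coins gives $S(0)>0$. By Eq. (6), the limiting diagrams coincide.

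## IV. Topology of Delaunay neighborhoods

Two points are Delaunay neighbors if their Voronoi cells share a facet. As in Ref. [3], the *motif* of a point is the isomorphism type of the rooted graph induced on the vertices within $r_g$ edges of it.

**Theorem 4.** *(a) The twin has exactly the Poisson distribution of motifs of radius $r_g$.*

*(b) Let $d=2$, $\alpha>0$ and $n\ge1$. There is an $n$-dimensional simplex of motif distributions, each realized by a stationary ergodic process whose radially averaged $S$ is asymptotic to a positive multiple of $|k|^\alpha$.*

*Proof.* (a) Consider a shielded cell with any core. By condition 3, a point more than 12 from the cell boundary has its Voronoi cell within distance 12 of itself. Its neighbors lie within distance 24, and the points in that range determine them.

Removing the core therefore changes adjacencies only within distance 25 of the center. It changes motifs only within distance $25+24r_g$. Those motifs are determined by the points within $49+48r_g<M/2$ of the center.

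The density of each motif is thus its density with all shielded cores removed, plus the mean of a function of one cell. Both terms agree for $X$ and $\Pi$.

(b) We change the law of the cells labeled $\varnothing$ without changing their point counts, and center the moments $m_t^\gamma$ by their new means. Sections S-I and S-II still apply. The nonuniform mean density only adds Bragg peaks at $|k|\ge2\pi/M$.

Fix a number $N_b$ such that shielded backgrounds with $N_b$ points have positive probability, and take $N>N_c+1$ large. For $i=0,\dots,n$, let $C_i$ be a core of $N$ points consisting of a hub, a tiny regular $(N-1-i)$-gon around it, and $i$ further points away from the polygon. Whenever a shielded cell has $N_b$ background points and $N$ core points, replace its core by $C_i$ with probability $\lambda_i$, where $\sum_i\lambda_i=1$.

The hub has degree $N-1-i$. Each polygon vertex has three neighbors among the hub and the polygon. By planarity, an outside point is adjacent to at most $N/2+1$ polygon vertices. So every affected vertex other than the hub has degree at most $N/2+n+N_b+3$, which is below $N-1-n$ for large $N$.

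By the decomposition in (a), the motif distribution is affine in $(\lambda_i)$. The frequency of degree $N-1-i$ is a constant plus a positive multiple of $\lambda_i$. The affine map is therefore injective. ∎

The nearly one-dimensional manifold of Ref. [3] thus reflects the ensembles sampled there, and does not follow from hyperuniformity. Moreover, an earth mover's distance is homogeneous of degree one in the difference of two distributions. Segments in the simplex are therefore optimal transport paths made entirely of HU states.

## V. Conclusions

The structure factor controls the large-scale end of the persistence diagram, with optimal tail exponent $2d+\alpha$ and optimal stealthy cutoff $2j/K$. Topological data can therefore rule out a proposed structure factor. They cannot certify hyperuniformity or determine $\alpha$ without further assumptions, because every exponent is compatible with Poisson diagrams, motifs and windows.

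This does not contradict the successful inference within the family (1) in Refs. [3,4]. Shields are very rare, so a twin reveals its hyperuniformity only at very long wavelengths. Our results show that some restriction on the model, such as a known $K$, is necessary for that inference.

Two questions remain open. We prove that the cutoff is optimal for Čech cavities, and the best Vietoris–Rips constant may be smaller. We also do not know whether one HU process can match the Poisson motifs for all $r_g$ at once.

## Supplemental Material

### S-I. The feedback recursion

Let $\omega_t$ collect the variables sampled for cell $t$ of a line. Include two further independent variables: $\theta_t$, uniform on $[0,1)$, and $\sigma_t$, standard Cauchy. We write $O(n^{-\infty})$ for decay faster than every power.

Call $Z_t=Z(\omega_t,\omega_{t-1},\dots)$ *tame* if it has all moments and agrees with a function of $\omega_{t-n},\dots,\omega_t$ outside an event of probability $O(n^{-\infty})$. For tame centered $Z_t$, constants $|c_t|\le1$ and $\nu\ge2$,
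$$\Bigl\|\sum_{t=1}^nc_tZ_t\Bigr\|_\nu\le C_\nu\sqrt n. \tag{S1}$$
This is a standard argument [15]. Write $Z_t$ as the sum over $l\ge0$ of
$$\mathbb E[Z_t\mid\omega_{t-l},\dots,\omega_t]-\mathbb E[Z_t\mid\omega_{t-l+1},\dots,\omega_t].$$
Resampling the distant past and using Hölder's inequality shows that these terms have norm $O(l^{-\infty})$. For fixed $l$ they are reverse martingale differences in $t$. Burkholder's inequality, summed over $l$, gives Eq. (S1).

**Lemma.** *Let $\xi_t$ indicate that cell $t$ has label $\gamma$, and let $f_t$ be real, tame and centered. Consider*
$$w_{t+1}=w_t+f_t+\xi_t\bigl(u_t-\bar u+b_t-\tfrac12\bigr),\qquad b_t=\mathbf 1\{w_t\le\sigma_t\}, \tag{S2}$$
*in either of two cases:*

*(i) $u_t=(\theta_t-w_t)\bmod1$ and $\bar u=1/2$;*

*(ii) $u_t=\bar u=0$, and $f_t-\xi_t/2$ is an integer.*

*There is a tame solution in which $w_t$ depends only on $(\omega_s)_{s<t}$. For this solution, $b_t$ is a fair bit independent of $u_t$, and $u_t$ is uniform in case (i).*

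*Proof.* Start a solution from 0 at an arbitrary time. In case (i), $u_t$ is uniform given the past, $\xi_t$ and $\sigma_t$.

*Moments.* If $w_t>1$, let $v<t$ be the last time with $w_v\le1$. For $v<i<t$ we have $b_i\le\mathbf 1\{\sigma_i>1\}$, so
$$w_t\le2+\sum_{i=v}^{t-1}Y_i,\qquad Y_i=f_i+\xi_i\bigl(u_i-\bar u+\mathbf 1\{\sigma_i>1\}-\tfrac12\bigr).$$
Since $\Pr(\sigma_i>1)=1/4$, the variables $Y_i-f_i+q/4$ are bounded martingale differences. Equation (S1), Burkholder's inequality and a union bound over $v$ give, for $x\ge1$ and $\nu>2$,
$$\Pr(w_t>2+x)\le\sum_{n\ge1}\frac{C_\nu n^{\nu/2}}{(x+qn/4)^\nu}\le C'_\nu\,x^{1-\nu/2}.$$
The lower tail is treated in the same way, using $b_i\ge\mathbf 1\{\sigma_i\ge-1\}$ when $w_i<-1$. All moments are thus bounded uniformly in $t$ and in the starting time.

*Coalescence.* We couple from the past [16]. Compare the solutions started at $-n$ and at $-n-1$. Outside an event of probability $O(n^{-\infty})$, both have modulus at most $n^{1/4}$ throughout $[-n,0]$, and $\xi_t=1$ for some $t$ in the first half of this interval.

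After that time their difference is an integer. In case (i) this holds because $w_t+u_t\in\theta_t+\mathbb Z$ for both solutions. In case (ii) both solutions are integers throughout. From then on they use the same $u_t$.

Their distance then changes only when $\xi_t=1$ and $\sigma_t$ falls between them, and in that event it drops by one. While they differ and have modulus at most $n^{1/4}$, a drop has conditional probability at least $q/[\pi(1+\sqrt n)]$. At most $2n^{1/4}$ drops are needed in the remaining $\lfloor n/2\rfloor$ steps. By comparison with a binomial variable, this fails with probability $O(e^{-c\sqrt n})$.

The two values at time 0 therefore differ with probability $O(n^{-\infty})$. By Borel–Cantelli, the values stabilize as the starting time tends to $-\infty$. The limit is a stationary solution depending only on the past, and it has all moments by Fatou's lemma. It is tame: start at $-n$ and replace each $f_t$ by its approximation of range $n$.

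*Fairness.* Take expectations in Eq. (S2). Since $\xi_t$ is independent of $(w_t,\theta_t,\sigma_t)$, stationarity gives $q(\mathbb Eb_t-\tfrac12)=0$. In case (i), $u_t$ is uniform given $(w_t,\sigma_t)$, and hence independent of $b_t$. ∎

We now solve Eq. (3) by induction on $|\gamma|$. By Eq. (2), overwriting $(u_\gamma,b_\gamma)$ with $(u_t,b_t)$ changes only the moment $\gamma$ among those indexed by $I$. Thus
$$m_t^\gamma=z_t^\gamma+a_\gamma\xi_t\bigl(u_t-\bar u+b_t-\tfrac12\bigr),$$
where $z_t^\gamma$ is a centered function of $\omega_t$ with all moments. Let $a_\gamma f_t$ be $z_t^\gamma$ plus the terms $l\ge1$ of Eq. (3). By induction, $f_t$ is tame and centered.

For $\gamma\ne0$, apply case (i) of the lemma. For $\gamma=0$, case (ii) applies because the mean count $M^d$ is an integer. Then $W_t^\gamma=a_\gamma(w_t-\mathbb Ew_t)$ solves Eq. (3), and $W_t^\gamma$ and $m_t^\gamma$ are tame and centered.

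The new pair $(u_t,b_t)$ has the same law as the pair it replaces. It depends only on the past, $\theta_t$ and $\sigma_t$, so it is independent of the label and of the other variables that generate the cell. Each cell therefore keeps its law.

### S-II. Structure factor of the twin

Consider first the pattern before the flips. Let $A_t(k)$ be $\sum_xe^{ik\cdot x}$ over cell $t$, in cell coordinates, minus its mean. Lines are independent, and covariances along a line are summable by tameness. The mean density is constant even before the shift. The structure factor is therefore the bounded function
$$S_1(k)=M^{-d}\lim_{n\to\infty}\frac1n\,\mathbb E\Bigl|\sum_{t=1}^ne^{i\Lambda k_1t}A_t(k)\Bigr|^2 .$$

Put $G_t=\sum_{\gamma\in I}(ik)^\gamma W_t^\gamma$. Equation (3) says that $G_{t+1}$ and $e^{-i\Lambda k_1}(G_t+A_t)$ have the same Taylor coefficients in $k$ below degree $p$. Hence
$$A_t=e^{i\Lambda k_1}G_{t+1}-G_t+|k|^pR_t(k),$$
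where $R_t(k)$ is centered and tame, uniformly for $0<|k|\le1$. The $G$ terms telescope in the sum, and Eq. (S1) gives $S_1(k)=O(|k|^{2p})$.

The flips add a signed measure to the pattern. Each flip changes the count of a core by one and leaves its other moments of degree below $p$ fixed. Up to a phase, an active group therefore has Fourier amplitude $\pm[P(\Lambda nk_1)+O(|k|^p)]$, uniformly in $n$. The overall signs of the active groups are fair and independent, given all other sampled variables. So the added measure has the bounded spectral density
$$S_2(k)=\frac{2(q/2)^T}{TM^d}\sum_n\pi_n\,\mathbb E\bigl|P(\Lambda nk_1)+O(|k|^p)\bigr|^2 .$$
As $\theta\to0$, convergence of Riemann sums gives
$$\sum_nn^{-1-\alpha}|P(n\theta)|^2\sim|\theta|^\alpha\int_0^\infty s^{-1-\alpha}|P(s)|^2\,ds .$$
The integral is finite and positive because $0<\alpha<2p$.

The square roots of the spectral masses of any set obey the triangle inequality. Hence $S$ is a bounded function and $|\sqrt S-\sqrt{S_2}|\le\sqrt{S_1}$. It follows that $S(k)=C|k_1|^\alpha+o(|k|^\alpha)$ with $C>0$. Radial averaging proves Theorem 1(a). ∎

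### S-III. Optimality of the stealthy cutoff

We use two published results.

*Bessel quadrature* [17]. Let $F$ be even and entire of exponential type at most $K'$, with $s^{d-1}F(s)$ integrable on $(0,\infty)$. Then
$$\int_0^\infty F(s)s^{d-1}ds=\sum_{l\ge1}c_lF(2j_l/K'),$$
where the $j_l$ are the positive zeros of $J_{d/2-1}$ and the weights $c_l>0$ do not depend on $F$. Gorbachev [18] used this formula for the related extremal problem for entire functions.

*Averaging sets* [19]. Let a path-connected space carry a probability measure of full support. The mean of any continuous integrable map into $\mathbb R^m$ equals its unweighted average over some finite subset.

Fix $R<r_K$. We claim that, on a torus of sufficiently large side $\ell$, no nonzero real trigonometric polynomial with frequencies $0<|k|<K$ is nonnegative outside the closed ball $B_R$.

Suppose such polynomials $f_\ell$ exist along a sequence $\ell\to\infty$. They have mean zero, so we may normalize their positive and negative parts to have mass one each. The negative part lies in $B_R$. We have $f_\ell=f_\ell*\varphi$ for a fixed Schwartz function with $\hat\varphi=1$ on $|k|\le K$. Thus $f_\ell$ and $\nabla f_\ell$ are uniformly bounded.

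A subsequence converges locally uniformly to a function $f$ with spectrum in $|k|\le K$. It is nonnegative outside $B_R$. Its negative part has mass one, and its positive part has mass at most one by Fatou's lemma. So $f$ is integrable, analytic and nonzero, and $\int f\le0$.

Apply the quadrature formula to the spherical mean $F$ of $f$, for any $K'\in(K,2j/R)$. All nodes exceed $R$, so all terms are nonnegative and must vanish. Varying $K'$ shows that $F$ vanishes on an interval of radii beyond $R$. Since $f\ge0$ there, $f$ vanishes on an annulus, and hence everywhere. This contradiction proves the claim.

Let $\Omega$ be the torus minus $B_R$, which is path-connected. Let $V(x)$ list $\cos k\cdot x$ and $\sin k\cdot x$ for one vector from each pair $\pm k$ with $0<|k|<K$. By the claim and the separation theorem, 0 is interior to the convex hull of $V(\Omega)$. A small multiple of Lebesgue measure on $\Omega$ can therefore be completed, by finitely many atoms, to a probability measure under which $V$ has mean zero.

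An averaging set for this measure is a periodic pattern that avoids $B_R$ and has $S(k)=0$ for $0<|k|<K$. Its covering radius $R'$ exceeds $R$ and is attained only at Voronoi vertices, which are isolated. For $r$ just below $R'$, the complement of $U_r$ is therefore nonempty with bounded components. This gives a cavity that dies at $R'$. ∎

### S-IV. Optimality of the tail exponent

Let $A_\pm=\{ae_1/T:\epsilon_a=\pm1\}$. Given a field $\zeta_z\in\{-1,0,1\}$ on $\mathbb Z^d$, place at $z$ the empty set, $A_+$, or $A_+\cup A_-$, respectively. As a measure, this decoration is
$$A_++\tfrac12\zeta_z(A_++A_-)+\tfrac12|\zeta_z|(A_--A_+). \tag{S3}$$

For $n\in\{16,32,64,\dots\}$, a *defect* of size $n$ is a row of $T$ adjacent cubes of side $n$ along $e_1$. On the $a$-th cube set $\zeta=\pm\epsilon_a$, with one independent fair sign per defect. As an exception, set $\zeta=0$ at one central site, placed identically in each cube.

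Independently for each site and each $n$, propose a defect with probability $cn^{-2d-\alpha}$. Keep it unless another proposal of size at least $n$ lies within distance $n$ of it. The expected number of such conflicts is at most $Cc\sum_{n'\ge n}n'^{-d-\alpha}$, which is below $1/2$ for small $c$. Kept defects of size $n$ thus have density at least $cn^{-2d-\alpha}/2$, and all kept defects are more than 16 apart. Set $\zeta=0$ elsewhere and shift the pattern uniformly.

We bound the contribution of each term of Eq. (S3) to $\eta(\kappa)$ for small $\kappa$.

- The first term is a crystal and contributes nothing.
- By independence of the signs, the second has spectral density at most $C\sum_nn^{-\alpha}|P(nk_1)|^2$. The sum is over dyadic $n$, so this is $O(|k|^\alpha)$.
- The third is a bounded field convolved with a measure whose Fourier transform is $O(|k|^p)$. It contributes $O(\kappa^{2p})$.

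The triangle inequality and $2p\ge d+\alpha$ give $\eta(\kappa)=O(\kappa^{d+\alpha})$.

For large $r$, take the dyadic $n\in[8r,16r)$. Each kept defect of size $n$ contains a cube that is empty except for its central site. That site gives a bounded component of $U_r$. The cube also contains a location farther than $r$ from all points, while $U_{r/2}$ covers the intact layer around the defect. Each such defect therefore contributes to both $n_0(r)$ and $n_{d-1}(r)$, and both are at least $c'r^{-2d-\alpha}$. ∎
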